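\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\bS}{\mathbf S}
\newcommand{\one}{\mathbf 1_{\Sigma}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}[1]{[\![#1]\!]}

\title{Inverse Scattering and Asymptotic Completeness\\ for Nonlinear Elastic Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the null condition, small solutions of the three dimensional nonlinear elastic wave equation are global. D.~Zha proved that they scatter and that only the zero solution has zero scattering data, and he conjectured that the scattering data determine the solution. We prove this conjecture, for all solutions with small strain whose weighted energy is bounded, however large the bound. Near the origin, the map from Cauchy data to scattering data is a homeomorphism of neighborhoods in each weighted Sobolev space of classical regularity, with no loss of derivatives or weights, and it is bi-Lipschitz in the energy norm. Finally, all sufficiently regular scattering data, of any size, are attained if and only if the null condition holds.

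\noindent\emph{Keywords}: nonlinear elastic waves; null condition; inverse scattering; wave operators
\end{abstract}

\section{Introduction}

The displacement of a homogeneous, isotropic, hyperelastic body solves a quasilinear hyperbolic system with two speeds, one for pressure waves and one for shear waves. We study this system in $\R^3$.

John showed that small solutions can break down if the material is genuinely nonlinear \cite{J84}, and that they always exist almost globally \cite{J88}; see also Klainerman and Sideris \cite{KS}. Under the null condition they are global, by the theorems of Agemi \cite{Ag} and Sideris \cite{Si}. Another proof is due to Zha and Peng \cite{ZP}.

The work closest to ours is that of Zha \cite{Z}. He proved that these global solutions converge to free elastic waves, and that a solution with zero scattering data vanishes. He conjectured \cite[Remark 1.3]{Z} that the scattering data determine the solution. Scattering for systems of wave equations with several speeds had been proved by Katayama \cite{Ka}. For equations with one speed, solutions with prescribed behavior at infinity were constructed by Lindblad and Schlue \cite{LS}, Yu \cite{Yu}, and Kadar and Kehrberger \cite{KK}. Li \cite{Li} treated inverse scattering for Alfv\'en waves. Uniform bounds for the highest energy were obtained by Wang \cite{Wa} for wave equations and by Lei and Wang \cite{LW} for incompressible elastodynamics.

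In this paper we prove Zha's conjecture without assuming small energy, and we determine the range of the scattering map near the origin. The difficulty is that the usual energy estimate for the equation linearized at a solution of size $M$ permits growth like $t^{CM}$. With one speed this is remedied by Alinhac's ghost weight \cite{Al}. Here the shear cone is timelike for pressure waves, so the energy flux through it has no sign. We use instead a positive commutator argument in the spirit of Mourre \cite{Mo}. For small $M$ it removes the growth in both time directions. For large $M$ it bounds the backward growth by a power independent of $M$.

The rest of this section contains the notation, the equations and the main results. Section \ref{s2} collects decay and null form estimates, and Section \ref{s3} treats the linearized equation. The three theorems are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}.

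\subsection{Notation}

Let $r=|x|$, $\omega=x/r$, $\partial=(\partial_t,\nabla)$ and $\langle t\rangle=(1+t^2)^{1/2}$. The norm and inner product of $L^2(\R^3)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The H\"older norm $\|\cdot\|_{C^{1/2}}$ is taken in $x$ and includes the supremum. Repeated indices are summed, and $\lesssim$ means $\le C$ times.

Fix $0<c_2<c_1$ and define a positive operator on $3\times3$ matrices by
\[
gG=c_2^2G+(c_1^2-c_2^2)(\operatorname{tr}G)\,\mathrm{Id}.
\]
We use the conventions $(\nabla u)_{ij}=\partial_ju^i$ and $(\nabla\cdot G)_i=\partial_jG_{ij}$, and put
\[
\D u=(\partial_tu,\ g^{1/2}\nabla u)\in\R^{12}.
\]
We always write $U=\D u$ and $V=\D w$, also when these letters carry superscripts. Displacements that differ by a constant are identified.

Let $\Omega=x\wedge\nabla$ and $S=t\partial_t+r\partial_r$. A rotation $Q$ acts on vector fields by $v\mapsto Q^Tv(Qx)$ and on matrix fields by $G\mapsto Q^TG(Qx)Q$. The generators $\widetilde\Omega$ of this action differ from $\Omega$ by constant matrices. Set
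\[
\Gamma=(\nabla,\widetilde\Omega,S),\qquad \Lambda=(\nabla,\widetilde\Omega,r\partial_r),
\]
and let $\Gamma^a,\Lambda^a$ denote ordered products of length $|a|$. When $\Gamma$ acts on a displacement, $S$ is replaced by $S-1$, so that $\Gamma^a\D u=\D\Gamma^au$. Define
\[
\|U(t)\|_k^2=\sum_{|a|\le k}\|\Gamma^aU(t)\|^2,\qquad \|f\|_{X^k}^2=\sum_{|a|\le k}\|\Lambda^af\|^2 .
\]
The space $X^k$ consists of all $f=(u_1,g^{1/2}\nabla u_0)$ with finite norm. Data with $u_0,u_1\in C_c^\infty$ are dense in it, by Hardy's inequality, truncation and mollification. Note that $\|U(0)\|_k=\|U(0)\|_{X^k}$.

\subsection{The equations of motion}

Let the stored energy $W$ be smooth near $0$, with $W(Q^TGQ)=W(G)$ for all rotations $Q$. After adding a null Lagrangian we have, as in \cite{Z},
\[
W(G)=\tfrac12\,gG\cdot G+l_3(G)+O(|G|^4),
\]
where $l_3$ is a cubic form. With $N(G)=W'(G)-gG$, the equation of motion is
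\begin{equation}\label{eq}
Lu:=\partial_t^2u-c_2^2\Delta u-(c_1^2-c_2^2)\nabla\nabla\cdot u=\nabla\cdot N(\nabla u).
\end{equation}
The equation in \cite{Z} is the case without the $O(|G|^4)$ term. The number $d_1=l_3(\omega\otimes\omega)$ does not depend on the unit vector $\omega$, and the \emph{null condition} is $d_1=0$.

Let $\bS(t)$ be the unitary group on $X^0$ that maps $U(0)$ to $U(t)$ when $Lu=0$. It satisfies $\Gamma^a\bS(t)f=\bS(t)\Lambda^af$. A solution of \eqref{eq} has \emph{scattering data} $f\in X^0$ if $\|U(t)-\bS(t)f\|\to0$ as $t\to\infty$.

\subsection{Main results}

We fix a small $\eps_*>0$ depending only on $W$. In particular, $|N'(G)|\le c_2^2/2$ for $|G|\le2\eps_*$. A solution on $[t_0,\infty)$, $t_0\ge0$, is called \emph{regular} if
\[
U\in C([t_0,\infty);H^3),\qquad |\nabla u|\le\eps_*,\qquad \sup_{t\ge t_0}\|U(t)\|_3<\infty .
\]
The supremum may be arbitrarily large.

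\begin{thm}\label{T1}
Assume $d_1=0$. Every regular solution has scattering data $f\in X^3$, and $\|U(t)-\bS(t)f\|_2=O(t^{-\delta})$ with an absolute constant $\delta>0$. Two regular solutions on $[t_0,\infty)$ with the same scattering data coincide.
\end{thm}

\begin{thm}\label{T2}
Assume $d_1=0$. There are an open neighborhood $\mathcal U$ of $0$ in $X^3$ and a ball $\mathcal V=\{\|f\|_{X^3}<\eps_0\}$ such that each $U_0\in\mathcal U$ is the initial value of a regular solution on $[0,\infty)$, and its scattering data $\Phi(U_0)$ have the following properties.
\begin{enumerate}
\item[(i)] For every $k\ge3$, $\Phi$ is a homeomorphism of $\mathcal U\cap X^k$ onto $\mathcal V\cap X^k$ in the topology of $X^k$.
\item[(ii)] If $k\ge3$ and $U_0\in\mathcal U\cap X^k$, then $\|U(t)\|_k$ is bounded and $\|U(t)-\bS(t)\Phi(U_0)\|_k\to0$.
\item[(iii)] For $U_0,U_0'\in\mathcal U$ and $\eps=\|U_0\|_{X^3}+\|U_0'\|_{X^3}$,
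\[
e^{-C\eps}\|U_0-U_0'\|\le\|\Phi(U_0)-\Phi(U_0')\|\le e^{C\eps}\|U_0-U_0'\|.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{T3}
There is an absolute integer $k_1$ for which the following holds.
\begin{enumerate}
\item[(i)] If $d_1=0$, every $f\in X^{k_1}$ is the scattering data of exactly one regular solution on $[t_0,\infty)$, where $t_0$ depends only on $W$ and a bound for $\|f\|_{X^{k_1}}$.
\item[(ii)] Let $d_1\ne0$. If a distributional solution with $U\in C([t_0,\infty);L^2)$ and $|\nabla u|\le\eps_*$ has scattering data $f\in X^0$, then the free wave with data $f$ is divergence free.
\end{enumerate}
\end{thm}

\begin{rem}
The energy $E_{k+1}$ of \cite{Z} controls $\|U\|_k^2$. The solutions considered there have finite $E_7$ and uniformly small $E_6$, so they are regular. Thus Theorem \ref{T1} proves the conjecture. It also contains the main theorem of \cite{Z}, which gives convergence of $\partial u$ in $H^1$ and uniqueness when $f=0$. Note that $k=3$ is the least integer covered by the classical local theory.
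\end{rem}

\begin{rem}
By time reversal, the scattering operator from $t=-\infty$ to $t=+\infty$ is also a homeomorphism between neighborhoods of $0$ in each $X^k$, $k\ge3$. For large data we prove less: Theorem \ref{T3}(i) loses a fixed number of vector fields, and its solutions are only constructed for large times.
\end{rem}

\section{Preliminaries}\label{s2}

Until Section \ref{s63} we assume $d_1=0$. If $Lw=F$, then $\partial_tV=A(\nabla)V+(F,0)$, where $A(\xi)=A_j\xi_j$ is the symmetric matrix
\[
A(\xi)(v,G)=\big((g^{1/2}G)\xi,\ g^{1/2}(v\otimes\xi)\big).
\]
Its eigenvalues are $-c|\xi|$, with $c\in\{0,\pm c_1,\pm c_2\}$. Let $\Pi_c(\theta)$, $\theta=\xi/|\xi|$, be the orthogonal eigenprojections. For $c\ne0$ the range of $\Pi_c(\theta)$ consists of the vectors
\begin{equation}\label{eig}
\big(-ce,\ g^{1/2}(e\otimes\theta)\big),\qquad e\parallel\theta\ \text{ if }|c|=c_1,\qquad e\perp\theta\ \text{ if }|c|=c_2 .
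\end{equation}
We have $\Pi_{-c}(-\theta)=\Pi_c(\theta)$. Differentiating the eigenvalue equation gives $\Pi_cA_j\Pi_c=-c\theta_j\Pi_c$.

The letter $\gamma$ always ranges over $\{c_1,c_2\}$. Let $c_0=\frac12\min(c_2,c_1-c_2)$, and for $t\ge1$ put
\[
\G=1-\sum_\gamma\Big(1-\frac{|r/t-\gamma|}{c_0}\Big)_+\Pi_\gamma(\omega),\qquad
\Sigma=\bigcup_\gamma\big\{|r-\gamma t|\le t^{7/8}\big\}.
\]
The matrix $\G$ removes the outgoing radial wave on each cone. It commutes with $\widetilde\Omega$, equals $1$ for $r\le c_2t/2$, and satisfies $0\le\G\le1$ and $|\nabla\G|\lesssim t^{-1}$. Moreover,
\begin{equation}\label{Gprop}
|z|\lesssim t^{1/8}|\G z|\quad\text{off }\Sigma,\qquad
|\partial_jV-\omega_j\partial_rV|\lesssim t^{-1}|\Omega V|+|\G\nabla V| .
\end{equation}

\begin{lem}\label{sob}
For $R\ge0$ and $r>0$,
\begin{gather}
\|\langle x\rangle^{1/2}Z\|_{L^4}\lesssim\|Z\|_1,\qquad \|Z\|_{C^{1/2}(|x|\ge R)}\lesssim\langle R\rangle^{-1}\|Z\|_2,\label{sob1}\\
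r^{1/2}\|Z(r\,\cdot)\|_{L^4(\mathbb S^2)}\lesssim\|\nabla Z\|,\qquad r^2\|Z(r\,\cdot)\|_{L^2(\mathbb S^2)}^2\le2\|Z\|\|\nabla Z\|.\label{sob2}
\end{gather}
\end{lem}
\begin{proof}
For \eqref{sob1}, apply $H^1\subset L^4$ and $H^2\subset C^{1/2}$ to $Z$ on a ball and to $rZ$ on the cylinder $[1,\infty)\times\mathbb S^2$. For \eqref{sob2}, use $r^2\int_{\mathbb S^2}|Z(r\omega)|^p\,d\omega\le p\int|Z|^{p-1}|\nabla Z|\,dx$ with $p=4,2$, and $\|Z\|_{L^6}\lesssim\|\nabla Z\|$.
\end{proof}

The next lemma is a form of the local energy decay of \cite{KS,ST}. Fix a small $\vartheta\in(0,c_2/4)$ and a smooth cutoff $\zeta=\zeta(x/t)\in[0,1]$, equal to $1$ for $r\le\vartheta t$ and supported in $r\le2\vartheta t$. For $V=\D w$ put
\[
[V]=\|V\|_1+t\|Lw\|,\qquad \db V=\sum_{|a|\le1}[\Gamma^aV]+t^2\|\nabla Lw\|_{L^2(r\le\vartheta t)} .
\]

\begin{lem}\label{dec}
For $t\ge1$,
\begin{gather}
t\|\zeta\nabla V\|\lesssim\|V\|_{L^2(\operatorname{supp}\zeta)}+\|\zeta SV\|+t\|\zeta Lw\|,\label{d0}\\
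t\|\G\nabla V\|+t\|\nabla(\G V)\|+t^{3/4}\|\G V\|_{L^4}+t^{1/2}\|V\|_{L^4}+t^{1/16}\|\one\G V\|\lesssim[V],\label{d1}\\
t\|V\|_{C^{1/2}}\lesssim\sum_{|a|\le1}[\Gamma^aV],\qquad t^{3/2}\|\G V\|_{L^\infty}\lesssim\db V.\label{d2}
\end{gather}
\end{lem}
\begin{proof}
We start from
\begin{equation}\label{scal}
tA(\nabla)V+r\partial_rV=SV-t(Lw,0).
\end{equation}
The operator $G\mapsto(\nabla\cdot gG,\operatorname{curl}G)$ is elliptic. Applying it to $\zeta\nabla w$ gives
\[
\|\zeta\nabla V\|\le C_0\|\zeta A(\nabla)V\|+Ct^{-1}\|V\|_{L^2(\operatorname{supp}\zeta)},
\]
with $C_0$ independent of $\vartheta$. If $4C_0\vartheta\le1$, the term $r\partial_rV$ in \eqref{scal} can be absorbed, and \eqref{d0} follows. For $r\ge\vartheta t$ we have $|\G z|\lesssim|(A(\omega)+r/t)z|$, so \eqref{scal} gives $t|\G\nabla V|\lesssim|SV|+|\Omega V|+t|Lw|$ there. This bounds the first two terms of \eqref{d1}. For the third use $\|Z\|_{L^4}\lesssim\|Z\|^{1/4}\|\nabla Z\|^{3/4}$. The fourth is bounded by the third for $r\le\vartheta t$, and by \eqref{sob1} elsewhere. The fifth follows from $\|\one Z\|^2\lesssim t^{15/8}\|\nabla Z\|^2$, a consequence of \eqref{sob2}.

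The first bound in \eqref{d2} follows from \eqref{sob1} and $\|\zeta V\|_{C^{1/2}}\lesssim\|\nabla(\zeta V)\|_{H^1}$. For $r\ge\vartheta t/2$, the second follows from \eqref{sob2} applied to $\G V$ and $\G\widetilde\Omega V$, since $W^{1,4}(\mathbb S^2)\subset L^\infty$. In the remaining region, apply \eqref{d0} to $\nabla w$ with the cutoff $\tilde\zeta=\zeta(2x/t)$. With \eqref{d1} for $V$ and $SV$, this gives $\|\nabla^2(\tilde\zeta V)\|\lesssim t^{-2}\db V$. Now use $\|Z\|_{L^\infty}^2\lesssim\|\nabla Z\|\|\nabla^2Z\|$.
\end{proof}

Write $N(G)=\frac12B(G,G)+O(|G|^3)$, where $B(G^1,G^2)\cdot G^3$ is the symmetric trilinear form $W'''(0)$. At a time $t\ge1$, let $\|F\|_\N$ be the least constant such that
\[
|\langle(F,0),Z\rangle|\le\|F\|_\N\big(t^{-1}\|\one\G Z\|+t^{-9/8}\|Z\|\big)\qquad\text{for all }Z\in L^2 .
\]
Then $\frac12t\|F\|\le\|F\|_\N\le t^{9/8}\|F\|$.

\begin{lem}\label{null}
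For vectors $z^i=(v^i,g^{1/2}G^i)$,
\begin{equation}\label{n1}
|B(G^1,G^2)\cdot(v^3\otimes\omega)|\lesssim|\G z^1||z^2||z^3|+|z^1||\G z^2||z^3|+|z^1||z^2||\G z^3|.
\end{equation}
Moreover,
\begin{equation}\label{n2}
\|\nabla\cdot B(\nabla w^1,\nabla w^2)\|_\N\lesssim[V^1]\,\db{V^2}.
\end{equation}
\end{lem}
\begin{proof}
We have $l_3(e\otimes\omega)=0$ for $e\parallel\omega$, by the null condition. The same holds for $e\perp\omega$, because the rotation by $\pi$ about $\omega$ changes the sign of $e\otimes\omega$. By polarization and \eqref{eig}, the left side of \eqref{n1} vanishes if all $z^i$ lie in the range of one $\Pi_\gamma(\omega)$. For the speed $\gamma$ nearest to $r/t$ we have $|z-\Pi_\gamma(\omega)z|\le|\G z|$. This proves \eqref{n1}.

Pair $(\nabla\cdot B(\nabla w^1,\nabla w^2),0)$ with $Z$. By \eqref{n1} and \eqref{Gprop}, the term in which the derivative falls on $w^i$ is bounded pointwise by a constant times
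\[
\one|\nabla V^i||V^j||\G Z|+\big(t^{1/8}|\G\nabla V^i||V^j|+|\nabla V^i||\G V^j|+t^{-1}|\Omega V^i||V^j|\big)|Z|,
\]
where $\{i,j\}=\{1,2\}$. Apply Lemma \ref{dec}, in $L^2\times L^\infty$ if $i=1$ and in $L^4\times L^4$ if $i=2$.
\end{proof}

To construct solutions from infinity we also consider
\begin{equation}\label{cut}
Lu=\chi(t)\,\nabla\cdot N(\nabla u).
\end{equation}
Here either $\chi=1$, or $\chi(t)=\chi_0(t/\tau)$ with $\tau\ge1$ and a fixed smooth $\chi_0\in[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. All constants will be independent of $\tau$.

Commuting with $\Gamma^a$ gives $L\Gamma^au=\F_a(u)$, where $\F_a(u)$ is obtained by applying $\Gamma^a$, with $S+1$ in place of $S$, to the right side of \eqref{cut}. By isotropy, it is a linear combination of terms
\begin{equation}\label{comm}
\big((t\partial_t)^j\chi\big)\,\nabla\cdot N^{(\ell)}(\nabla u)[\nabla\Gamma^{b_1}u,\dots,\nabla\Gamma^{b_\ell}u],\qquad \ell\ge0,\quad|b_i|\ge1,\quad\sum|b_i|\le|a| .
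\end{equation}
The only term with some $|b_i|=|a|$ is $\nabla\cdot(\chi N'(\nabla u)\nabla\Gamma^au)$.

For $k\ge3$ put $k'=\max(3,k-1)$. We use the following \emph{product rule}. Consider a product of at least two factors $\Gamma^{b_i}U$, with $k\ge|b_1|\ge|b_2|\ge\cdots$ and $\sum|b_i|\le k+1$. If $|b_1|=k$, we estimate it in $L^2\times L^\infty\times\cdots$. Otherwise we estimate it in $L^4\times L^4\times L^\infty\times\cdots$. An $L^4$ norm costs one more vector field and an $L^\infty$ norm costs two. So the first factor needs at most $k$ vector fields, and each other factor at most $k'$.

\begin{lem}\label{nl}
Let $k\ge3$, and let $u$ solve \eqref{cut} with $U\in C_tH^k$ and $|\nabla u|\le\eps_*$. Put $h_a=\chi N'(\nabla u)$ if $|a|=k$, and $h_a=0$ if $|a|<k$. At every $t\ge1$ with $\|U\|_k<\infty$,
\begin{gather}
\sum_{|a|\le k-1}[\Gamma^aU]+\sum_{|a|\le k-2}\db{\Gamma^aU}\le C\|U\|_k,\label{nl1}\\
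\sum_{|a|\le k}\|\F_a(u)-\nabla\cdot(h_a\nabla\Gamma^au)\|_\N\le C\|U\|_{k'}\|U\|_k,\label{nl2}
\end{gather}
where $C$ depends on $k$ and on a bound for $\|U\|_{k'}$.
\end{lem}
\begin{proof}
We use induction on $k$. For $|a|\le k-1$, \eqref{comm} gives
\begin{equation}\label{pt}
|\F_a(u)|\le C_1\eps_*|\nabla\Gamma^aU|+C\sum|\Gamma^{b_1}U|\cdots|\Gamma^{b_\ell}U|\,|\nabla\Gamma^dU|,
\end{equation}
where $\ell\ge1$, $|d|<|a|$, $|d|+\sum|b_i|\le|a|$, and $C_1$ depends only on $W$.

Let $\mathcal X_n=t\sum_{|a|\le n}\|\zeta\nabla\Gamma^aU\|$. We show successively for $n=0,\dots,k-1$ that $\mathcal X_n\le C\|U\|_k$. Insert \eqref{pt} in \eqref{d0}. The first term is absorbed, since $\eps_*$ is small. A product with all $|b_i|\le k-2$ contributes at most $C\mathcal X_{n-1}\prod\|U\|_{|b_i|+2}$. In the remaining products one $|b_i|$ equals $k-1=n\ge2$ and all other indices vanish. For these we use $L^4\times L^4$ and $t\|\zeta\nabla U\|_{L^4}\lesssim\mathcal X_1+\|U\|_1$. The resulting bounds are linear in $\|U\|_k$ when $k\ge4$, because then $\mathcal X_{k-2}\le C$ by induction and at most one $|b_i|$ is $\ge k-2$.

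The same estimates give $t\|\zeta\F_a(u)\|\le C\|U\|_k$. For $r\ge\vartheta t$ the corresponding bound follows from the product rule and \eqref{sob1}. This bounds the first sum in \eqref{nl1}.

Let $|a|\le k-2$. Each term of $\nabla\F_a(u)$ arises by distributing two spatial derivatives over a product of total order at most $k-2$. Among the factors that receive a derivative, estimate one of highest order in $L^2(r\le\vartheta t)$ by \eqref{d1}. There is at least one other factor, and all others have order at most $k-2$. Estimate them in $L^\infty$ by the first part of \eqref{d2}. This gains $t^{-2}$, and for $k\ge4$ at most one factor needs $k$ vector fields. Hence \eqref{nl1} holds.

The quadratic terms in \eqref{nl2} are bounded multiples of $\nabla\cdot B(\nabla\Gamma^bu,\nabla\Gamma^du)$, with $|d|\le|b|\le k-1$ and $|b|+|d|\le k$. Both $|b|+1$ and $|d|+2$ are at most $k$, and one of them is at most $k'$. So \eqref{n2} and \eqref{nl1} apply. The other terms have at least three factors. By the product rule and Lemma \ref{dec}, their $L^2$ norms are at most $Ct^{-2}\|U\|_{k'}\|U\|_k$.
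\end{proof}

Let $h(t,x)$ be a symmetric operator on $3\times3$ matrices, of class $C^1$, with $|h|\le c_2^2/2$. Define a symmetric matrix $K$ by
\[
Kz\cdot z=t\,(\partial_th)G\cdot G,\qquad z=(v,g^{1/2}G).
\]
We call $h$ \emph{$M$-admissible} on a subinterval of $[1,\infty)$ if there
\begin{gather}
\|h\|_{L^\infty}+\|\partial h\|_{C^{1/2}}+\|\Omega h\|_{L^\infty}+\|Sh\|_{L^\infty}\le Mt^{-1},\label{H1}\\
|Kz\cdot z|\le M\big(\one|\G z|+t^{-1/8}|z|\big)|z|\qquad(z\in\R^{12}).\label{H2}
\end{gather}

\begin{lem}\label{adm}
Suppose that $|\nabla u^i|\le\eps_*$ and
$t\sum_{|a|\le1}\|\Gamma^aU^i\|_{C^{1/2}}+t^{3/2}\|\G\nabla U^i\|_{L^\infty}\le M$ for $i=1,2$. Then
\begin{equation}\label{hdef}
h=\chi\int_0^1N'\big(s\nabla u^1+(1-s)\nabla u^2\big)\,ds
\end{equation}
is $CM$-admissible, with $C$ depending on a bound for $M$, and
\begin{equation}\label{Kfine}
|Kz\cdot z|\le Ct\big(|\nabla U^1|+|\nabla U^2|\big)|\G z||z|+CMt^{-1/2}|z|^2 .
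\end{equation}
\end{lem}
\begin{proof}
The chain rule gives \eqref{H1} and $\partial_th=\frac\chi2\sum_iB(\nabla\partial_tu^i,\cdot)+O(Mt^{-2})$. By \eqref{Gprop}, $\nabla\partial_tu^i=\partial_r\partial_tu^i\otimes\omega+O(Mt^{-3/2})$. So \eqref{n1}, with $z^1=z^2=z$ and $z^3=\partial_rU^i$, gives \eqref{Kfine}. This implies \eqref{H2}, since $t|\nabla U^i|\lesssim Mt^{-3/8}$ off $\Sigma$.
\end{proof}

By \eqref{d2} and \eqref{nl1}, the lemma applies to solutions of \eqref{cut} with $|\nabla u^i|\le\eps_*$ and bounded $\|U^i\|_3$, and $M\le C\sup_t(\|U^1\|_3+\|U^2\|_3)$.

\section{Energy estimates for the linearized equation}\label{s3}

Consider
\begin{equation}\label{lin}
Lw=\nabla\cdot(h\nabla w)+F,\qquad \E_h(w)=\|\partial_tw\|^2+\langle(g+h)\nabla w,\nabla w\rangle .
\end{equation}
The energy $\E_h$ is comparable to $\|V\|^2$, and
\begin{equation}\label{enid}
\E_h'=t^{-1}\langle KV,V\rangle+2\langle F,\partial_tw\rangle .
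\end{equation}
If $h$ is $M$-admissible, it follows that
\begin{equation}\label{enineq}
|\E_h'|\le\big(M\|V\|+2\|F\|_\N\big)\big(t^{-1}\|\one\G V\|+t^{-9/8}\|V\|\big).
\end{equation}

\begin{prop}\label{P}
There is an absolute constant $\delta\in(0,1/16]$ with the following property. Let $T\ge1$, let $h$ be $M$-admissible on $I=[t_1,t_2]\subset[T,2T]$, and let $w$ solve \eqref{lin} with $V\in C(I;H^1)$. Put $\mathcal M=\sup_I\|V\|+\int_I\|F\|\,dt$. If $M\le1/4$, then
\begin{equation}\label{P1}
\frac1T\int_I\|\one\G V\|^2dt\le CT^{-2\delta}\mathcal M^2 .
\end{equation}
For every $M$,
\begin{equation}\label{P2}
t_1\E_h(t_1)\le t_2\E_h(t_2)+4T\int_I|\langle F,\partial_tw\rangle|\,dt+C_MT^{1-\delta}\mathcal M^2 .
\end{equation}
\end{prop}

Applying \eqref{P1} to free waves and summing over dyadic intervals, we obtain by duality
\begin{equation}\label{duh}
\Big\|\int_t^{t'}\bS(-s)(F(s),0)\,ds\Big\|\le Ct^{-\delta}\sup_{t\le s\le t'}\|F(s)\|_\N,\qquad1\le t\le t'.
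\end{equation}
The rest of this section proves the proposition. Constants may depend on $M$, but exponents do not.

\subsection{Symbols with H\"older coefficients}

A symbol is a real matrix function $p(x,\xi)$, smooth and homogeneous of degree zero in $\xi\ne0$. We write $\Op(p)=p(x,D)$. With a large absolute integer $n_0$, put
\[
|p|_*=\max_{|\alpha|\le n_0}\sup_{|\xi|=1}\|\partial_\xi^\alpha p(\cdot,\xi)\|_{C^{1/2}} .
\]
Expansion in real spherical harmonics gives $\Op(p)=\sum p_l(x)e_l(D)$. It shows that $\Op(p)$ is bounded on $L^2$ by $C|p|_*$, and that for this bound $C^{1/2}$ may be replaced by $L^\infty$.

\begin{lem}\label{calc}
Let $\widehat Y$ be supported in $|\xi|\ge\lambda\ge1$. There is an absolute $\delta_0>0$ such that:
\begin{enumerate}
\item[(a)] $\|(\Op(p)^*\Op(q)-\Op(p^Tq))Y\|\lesssim\lambda^{-1/2}|p|_*|q|_*\|Y\|$;
\item[(b)] for scalar $q$ and bounded $\beta(x)$,
\[
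\big\|\big([\Op(q),\beta]\partial_j-\Op(\xi_j\nabla_\xi q\cdot\nabla\beta)\big)Y\big\|\lesssim\lambda^{-1/2}|q|_*\|\nabla\beta\|_{C^{1/2}}\|Y\|;
\]
\item[(c)] if $p=p^T\ge0$, then $\operatorname{Re}\langle\Op(p)Y,Y\rangle\ge-C\lambda^{-\delta_0}|p|_*\|Y\|^2$.
\end{enumerate}
\end{lem}
\begin{proof}
By the expansion, (a) reduces to $\|[e_l(D),\beta]Y\|\lesssim\lambda^{-1/2}\|\beta\|_{C^{1/2}}\|Y\|$, and (b) reduces to the case $q=e_l$, with constants polynomial in the degree of $e_l$. Take a dyadic piece of $Y$ at frequency $\Lambda_0\gtrsim\lambda$, and split $\beta$ smoothly at frequency $\Lambda_0/16$. In (a) the high part is $O(\Lambda_0^{-1/2})$. In (b) it is $O(\Lambda_0^{-3/2})$, with gradient $O(\Lambda_0^{-1/2})$. For the low part, $e_l(D)$ may be replaced by convolution with a Schwartz kernel at scale $\Lambda_0^{-1}$. Taylor's formula and Young's inequality then give the factor $\Lambda_0^{-1/2}$ in both cases. Now sum over $\Lambda_0$.

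For (c), mollify $p$ in $x$ at scale $\epsilon$ with a nonnegative kernel. This changes the operator by $O(\epsilon^{1/2}|p|_*)$. For the mollified symbol, cut off near $\xi=0$, the sharp G\aa rding inequality for systems \cite{LN}, \cite[Section 18.1]{Ho} gives the lower bound $-C\epsilon^{-n}|p|_*\|Y\|_{H^{-1/2}}^2$, with an absolute $n\ge1$. Take $\epsilon=\lambda^{-1/(2n)}$.
\end{proof}

We also use the commutator bound
\begin{equation}\label{cal}
\|[e(D),\beta]\partial_jZ\|\lesssim\|\nabla\beta\|_{L^\infty}\|Z\| .
\end{equation}
For smooth $e$ homogeneous of degree zero this is Calder\'on's theorem \cite{Ca}. For $e(\xi)=\psi(\xi/\lambda)$ with $\psi\in C_c^\infty$ it is Friedrichs' lemma, and it is uniform in $\lambda$.

\subsection{High frequencies}

Let $m=(g+h)^{1/2}$. Define the symmetric matrix $b(\xi)=b_j(t,x)\xi_j$ by
\[
(A+b)(\xi)(v,G)=\big((mG)\xi,\ m(v\otimes\xi)\big).
\]
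By \eqref{H1}, $\|b_j\|_{L^\infty}+\|\partial b_j\|_{C^{1/2}}\lesssim T^{-1}$. Consider any $Z\in C(I;H^1)$ with
\begin{equation}\label{sys}
\partial_tZ=(A_j+b_j)\partial_jZ+H,\qquad\sup_I\|Z\|+\int_I\|H\|\,dt\le1 .
\end{equation}

\begin{lem}\label{hi}
Let $\psi\in C_c^\infty$ equal $1$ on the unit ball, let $1\le\lambda\le T$, and put $Y=(1-\psi(D/\lambda))Z$. For an absolute $\delta_1>0$,
\begin{align}
\frac1T\int_I\langle(1+K)Y,Y\rangle\,dt&\ge-C\lambda^{-\delta_1},\label{hi1}\\
\frac1T\int_I\|\one\G Y\|^2dt&\le C\lambda^{-\delta_1}\qquad\text{if }M\le1/4 .\label{hi2}
\end{align}
\end{lem}
\begin{proof}
We may assume that $\lambda$ is large. Put $\eta=\lambda^{-2\delta_1}$, $\rho=\eta^4$ and
\[
\mu(p)=\frac1T\int_I\operatorname{Re}\langle\Op(p)Y,Y\rangle\,dt .
\]
Only finitely many symbols occur below, and each has $|p|_*\le C\eta^{-n_1}$ with an absolute $n_1$. We fix $\delta_1<1/64$ so small that all the errors from Lemma \ref{calc}, and all the quantities $T^{-1}|p|_*$, are $O(\rho)$. In particular, for these symbols,
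\begin{equation}\label{mono}
p\le p'\quad\Longrightarrow\quad\mu(p)\le\mu(p')+C\rho .
\end{equation}

\emph{Step 1: transport of one mode.} For a scalar symbol $q(t,x,\xi)$ put
\[
\dot q_c=T\,\Pi_c(\theta)\big(\partial_tq+c\,\theta\cdot\nabla_xq+\partial_{\xi_l}q\;\partial_lb(\xi)\big)\Pi_c(\theta).
\]
We claim that, for the symbols $q$ chosen in Step 2,
\begin{equation}\label{trans}
|\mu(\dot q_c)|\lesssim\sup|q|+\rho .
\end{equation}
Let $P_c$ be a polynomial with $P_c(A(\theta))=\Pi_c(\theta)$, and put $\pi=P_c((A+b)(\theta))$. This symbol commutes with $(A+b)(\xi)$. The difference $\pi-\Pi_c$ is a polynomial in $\theta$ whose coefficients and their first derivatives are $O(T^{-1})$. So by \eqref{cal}, the commutator of $\Op(\pi)$ with $\partial_t-(A_j+b_j)\partial_j$ has norm $O(T^{-1})$ on $L^2$. The same is true for $\psi(D/\lambda)$. Hence $Z_c=(1-\psi(D/\lambda))\Op(\pi)Z$ satisfies
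\[
\partial_tZ_c=(A_j+b_j)\partial_jZ_c+H_c,\qquad\int_I\|H_c\|\,dt\lesssim1,\qquad\|Z_c-\Pi_c(D)Y\|\lesssim T^{-1}.
\]
Let $Q=\Op(q)$. Lemma \ref{calc}(a), and (c) applied to $\sup q^2-q^2$, give $\|QZ_c\|+\|Q^*Z_c\|\lesssim\sup|q|+\rho$. Here we choose $\delta_1$ so that the errors in the squared norms are $O(\rho^2)$. Integration by parts gives
\begin{align*}
\frac d{dt}\langle QZ_c,Z_c\rangle
={}&\big\langle\big(\Op(\partial_tq)-(A_j+b_j)\Op(\partial_jq)+[Q,b_j]\partial_j\big)Z_c,Z_c\big\rangle\\
&-\langle(\partial_jb_j)QZ_c,Z_c\rangle+\langle H_c,Q^*Z_c\rangle+\langle QZ_c,H_c\rangle .
\end{align*}
Integrate over $I$. The boundary terms and the second line contribute $O(\sup|q|+\rho)$. The term $b_j\Op(\partial_jq)$ contributes $O(T^{-1}|T\nabla q|_*)=O(\rho)$. In what remains, apply Lemma \ref{calc}(b), replace $Z_c$ by $\Pi_c(D)Y$, and use Lemma \ref{calc}(a) and $\Pi_cA_j\Pi_c=-c\theta_j\Pi_c$. The real part becomes $\mu(\dot q_c)+O(\rho)$. This proves \eqref{trans}.

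\emph{Step 2: two multipliers.} Put
\[
s=\theta\cdot\omega,\qquad\sigma_\gamma=\frac{r-\gamma t}T,\qquad\nu_{c,\gamma}=cs-\gamma .
\]
Thus $\nu_{c,\gamma}=T(\partial_t+c\theta\cdot\nabla)\sigma_\gamma$ is the speed at which a ray crosses the cone $r=\gamma t$. Let $\varphi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and let $\zeta_1\in C_c^\infty(0,\infty)$ equal $1$ on $[c_2/2,3c_1]$. Both take values in $[0,1]$.

First take
\[
q=\rho\,\zeta_1(r/T)\,\nu_{c,\gamma}\int_0^{\sigma_\gamma/\rho}\varphi(y)\,dy .
\]
Then $q=O(\rho)$ and $\dot q_c=\varphi(\sigma_\gamma/\rho)\nu_{c,\gamma}^2\Pi_c+O(\rho)$. By \eqref{trans} and \eqref{mono},
\begin{equation}\label{p1}
|\mu(p_1)|\lesssim\rho,\qquad p_1=\sum_{c,\gamma}\varphi(\sigma_\gamma/\rho)\,\nu_{c,\gamma}^2\,\Pi_c(\theta).
\end{equation}

The second multiplier detects pressure rays tangent to the shear cone. For $c=\pm c_1$ take
\[
q=\zeta_1(r/T)\,\frac rT\int_0^s\frac{\varphi((cy-c_2)/\eta)}{c(1-y^2)}\,dy .
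\]
The integrand is supported near $|y|=c_2/c_1<1$, so $q=O(\eta)$. Where $r\approx T$, the bounds on $Sh$ and $\Omega h$ give $\partial_lh=-\omega_l\,(t/r)\,\partial_th+O(T^{-2})$. Let $z$ be a vector \eqref{eig}. Since $\partial_lh=m\,\partial_lm+(\partial_lm)m$,
\[
\partial_lb(\theta)z\cdot z=-2c\,(\partial_lm)g^{1/2}(e\otimes\theta)\cdot(e\otimes\theta)
=\frac{c\,\omega_l}r\,Kz\cdot z+O(T^{-2})|z|^2 .
\]
Also $\theta\cdot\nabla_xs=(1-s^2)/r$ and $|\xi|\,\omega\cdot\nabla_\xi s=1-s^2$. Therefore
\[
\dot q_c=\zeta_1(r/T)\,\varphi(\nu_{c,c_2}/\eta)\,\Pi_c(1+K)\Pi_c+O(\eta),
\]
and we obtain
\begin{equation}\label{p2}
|\mu(p_2)|\lesssim\eta,\qquad p_2=\zeta_1(r/T)\sum_{c=\pm c_1}\varphi(\nu_{c,c_2}/\eta)\,\Pi_c(1+K)\Pi_c .
\end{equation}

\emph{Step 3: pointwise inequalities.} Since $\delta_1<1/64$ and $\lambda$ is large, $\Sigma$ is contained in $\bigcup_\gamma\{|\sigma_\gamma|\le\rho\}$ for $t\in I$. We claim that
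\begin{gather}
1+K\ge p_2-C\big(\eta^{1/2}+\eta^{-3}p_1\big),\label{pw1}\\
\sum_\gamma\varphi(\sigma_\gamma/\rho)\,\G^2\le C\big(\eta+\eta^{-2}p_1+p_2\big)\qquad\text{if }M\le1/4 .\label{pw2}
\end{gather}
By \eqref{mono}, \eqref{p1} and \eqref{p2}, these imply \eqref{hi1} and \eqref{hi2}.

Off $\Sigma$ we have $|K|\lesssim T^{-1/8}$ and $p_2\le1+|K|$, so \eqref{pw1} holds there. It remains to consider a point with $|\sigma_\gamma|\le2\rho$ and a unit vector $z$. At most one $c$ satisfies $|\nu_{c,\gamma}|\le\eta$. Let $z'=\Pi_cz$ for this $c$, or $z'=0$ if there is none, and let $z''=z-z'$. Then
\[
\varphi(\sigma_\gamma/\rho)|z''|^2\le\eta^{-2}p_1z\cdot z .
\]
This controls the contribution of $z''$ to \eqref{pw2}. On $\Sigma$, it also shows that replacing $z$ by $z'$ changes $(1+K-p_2)z\cdot z$ by at most $C|z''|\lesssim\eta+\eta^{-3}p_1z\cdot z$. Note that $|K|\le1/2$ when $M\le1/4$, so that each summand of $p_2$ is then nonnegative. If $z'\ne0$, then $|c|\ge\gamma$, and there are two cases.

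If $c=\pm\gamma$, then $|\theta\mp\omega|\lesssim\eta^{1/2}$. Hence $|\Pi_c(\theta)-\Pi_\gamma(\omega)|\lesssim\eta^{1/2}$ and $|\G z'|\lesssim\eta^{1/2}$. By \eqref{H2}, $|Kz'\cdot z'|\lesssim\eta^{1/2}$. Also $p_2z'=0$. Both inequalities follow.

Otherwise $|c|=c_1$ and $\gamma=c_2$. Then $p_2z'\cdot z'=(1+K)z'\cdot z'$, which gives \eqref{pw1}. If $M\le1/4$, then $|z'|^2\le2p_2z\cdot z$, which gives \eqref{pw2}.
\end{proof}

\subsection{Proof of Proposition \ref{P}}

First let $Z$ satisfy \eqref{sys} with $h=0$. Put $T'=T^{1/32}$ and $R=T/T'$. The function $R^{3/2}Z(Rt,Rx)$ satisfies \eqref{sys} on a subinterval of $[T',2T']$. This rescaling preserves $\G$ and carries $\Sigma$ into $\Sigma$. So \eqref{hi2}, with $\lambda=T'$, controls $(1-\psi(T^{15/16}D))Z$. For the remaining part, the second inequality of \eqref{sob2} gives $\|\one\psi(T^{15/16}D)Z\|^2\lesssim T^{7/8-15/16}$. Hence, for an absolute $\delta_2\in(0,1)$,
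\begin{equation}\label{free}
\frac1T\int_I\|\one\G Z\|^2dt\lesssim T^{-\delta_2}\qquad(h=0).
\end{equation}

Now let $h$ be general, and put $\lambda=T^{\delta_2/4}$. For any $\psi_0\in C_c^\infty$, the function $\psi_0(D/\lambda)Z$ solves the system with $h=0$ and source
\[
\psi_0(D/\lambda)\big(\partial_j(b_jZ)-(\partial_jb_j)Z+H\big).
\]
This source is $O(\lambda)$ in $L^1(I;L^2)$. So \eqref{free} gives
\begin{equation}\label{lo}
\frac1T\int_I\|\one\G\psi_0(D/\lambda)Z\|^2dt\lesssim\lambda^2T^{-\delta_2}=T^{-\delta_2/2}.
\end{equation}
If $M\le1/4$, then \eqref{lo} with $\psi_0=\psi$ and \eqref{hi2} give $T^{-1}\int_I\|\one\G Z\|^2dt\lesssim T^{-2\delta}$ for a small absolute $\delta$.

For arbitrary $M$, choose real $\psi,\psi_0$ with $\psi_0^2+(1-\psi)^2=1$, and put $Z^0=\psi_0(D/\lambda)Z$. Since $\|K\|_{C^{1/2}}\lesssim1$, the commutators of $K$ with these multipliers are $O(\lambda^{-1/2})$. Thus
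\[
\langle(1+K)Z,Z\rangle=\langle(1+K)Z^0,Z^0\rangle+\langle(1+K)Y,Y\rangle+O(\lambda^{-1/2}).
\]
We bound the first term from below by \eqref{H2} and \eqref{lo}, and the second by \eqref{hi1}. After decreasing $\delta$, we get $\int_I\langle(1+K)Z,Z\rangle\,dt\ge-CT^{1-\delta}$.

Finally, $Z=(\partial_tw,m\nabla w)$ solves the system in \eqref{sys} with $H=(F,0)+O(|\partial h||Z|)$, and $\|Z-V\|\lesssim T^{-1}\|V\|$. We apply the preceding bounds to $Z/(C\mathcal M)$. The first gives \eqref{P1}. The second gives \eqref{P2}, because by \eqref{enid}
\[
(t\E_h)'=\langle(1+K)Z,Z\rangle+2t\langle F,\partial_tw\rangle+O(T^{-1}\mathcal M^2).
\]
This completes the proof.\qed

\section{Proof of Theorem \ref{T1}: inverse scattering}\label{s4}

\subsection{Scattering}

\begin{prop}\label{sc}
Let $u$ be a regular solution with $U\in C_tH^k$ and $\sup_t\|U\|_k<\infty$, where $k\ge3$. Then $u$ has scattering data $f\in X^k$, and $\|U(t)-\bS(t)f\|_{k-1}=O(t^{-\delta})$. Moreover $\bS(-t)\Gamma^aU(t)\rightharpoonup\Lambda^af$ weakly in $L^2$ for all $|a|\le k$.
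\end{prop}
\begin{proof}
Put $f_a(t)=\bS(-t)\Gamma^aU(t)$. For $|a|\le k-1$ we have $f_a'=\bS(-t)(\F_a(u),0)$, and $\|\F_a(u)\|_\N$ is bounded by \eqref{nl2}. By \eqref{duh}, $f_a(t)$ converges in $L^2$ at the rate $t^{-\delta}$. Let $f$ be the limit for $|a|=0$.

To identify the other limits, write $\Gamma^a=\Gamma_i\Gamma^b$ with $|a|\le k$. Then $f_a=\Lambda_if_b$ if $\Gamma_i\ne S$, and $f_a=\Lambda_if_b+tf_b'$ if $\Gamma_i=S$. The term $tf_b'$ is bounded in $X^0$. For $\phi\in X^1$, \eqref{d1} gives
\[
|\langle tf_b',\phi\rangle|\lesssim\|\one\G\bS(t)\phi\|+t^{-1/8}\|\phi\|\lesssim t^{-1/16}\|\phi\|_{X^1}.
\]
So $tf_b'\rightharpoonup0$. By induction, $f_a(t)\to\Lambda^af$ in distributions for all $|a|\le k$. Since $f_a(t)$ is bounded in $L^2$, all the assertions follow.
\end{proof}

\subsection{Conclusion of the proof}

The case $k=3$ of Proposition \ref{sc} is the first part of the theorem. Let $u^1,u^2$ be regular solutions with the same scattering data, and put $w=u^1-u^2$. Then $\|V\|_1\lesssim t^{-\delta}$, and $w$ solves \eqref{lin} with $F=0$ and $h$ given by \eqref{hdef}. By Lemma \ref{adm}, $h$ is $M$-admissible for some $M$ when $t\ge\max(t_0,1)$.

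We first improve the decay of $w$. By \eqref{H1}, $t\|Lw\|\lesssim\|V\|_1$. So \eqref{d1} gives $\|\nabla(\G V)\|\lesssim t^{-1-\delta}$. H\"older's inequality on spheres, the embedding $H^1(\mathbb S^2)\subset L^4$ and \eqref{sob2} give
\[
\big\||\nabla U^i||\G V|\big\|_{L^2(r\ge\vartheta t)}\lesssim t^{-1/2}\|U^i\|_2\|\nabla(\G V)\|\lesssim t^{-3/2-\delta}.
\]
The same bound holds on $r\le\vartheta t$, where $|\nabla U^i|\lesssim t^{-3/2}$. By \eqref{Kfine} and \eqref{enid}, $|\E_h'|\lesssim t^{-3/2-\delta}\E_h^{1/2}$. Integrating from infinity, we find
\begin{equation}\label{fast}
\E_h(t)\lesssim t^{-1-2\delta}.
\end{equation}

On the other hand, $|\E_h'|\lesssim t^{-1}\E_h$, so the values of $\E_h$ on $[T,2T]$ are comparable. Hence \eqref{P2} gives
\[
T\E_h(T)\le(1+CT^{-\delta})\,2T\E_h(2T).
\]
By iteration, $T\E_h(T)\le C\,2^nT\E_h(2^nT)$, with $C$ independent of $n$. The right side tends to zero by \eqref{fast}. So $V=0$ for $t\ge\max(t_0,1)$. Gronwall's inequality extends this to all $t\ge t_0$.\qed

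\section{Proof of Theorem \ref{T2}: asymptotic completeness}\label{s5}

\subsection{Energy estimates}

\begin{prop}\label{ap}
There is $\eps_1>0$ such that the following holds for solutions of \eqref{cut} on a compact interval $J\subset[0,\infty)$ with $U\in C(J;H^3)$ and $\|U\|_3\le\eps_1$. Let $t,t'\in J$.
\begin{enumerate}
\item[(i)] Let $u$ be smooth and compactly supported in $x$, let $k\ge3$, and put $\beta=\sup_J\|U\|_{k'}$. With $C$ depending only on $W$, $k$ and a bound for $\beta$,
\[
\|U(t)\|_k\le\exp\big(C\beta\langle\min(t,t')\rangle^{-\delta}\big)\|U(t')\|_k .
\]
\item[(ii)] For two solutions with the same $\chi$, and $\eps=\sup_J(\|U^1\|_3+\|U^2\|_3)$,
\[
\|(U^1-U^2)(t)\|\le e^{C\eps}\|(U^1-U^2)(t')\| .
\]
\end{enumerate}
\end{prop}
\begin{proof}
Choose $\eps_1$ so small that $|\nabla u|\le\eps_*/2$ and that the coefficients in Lemma \ref{adm} are $\frac14$-admissible. Let $\E=\sum_{|a|\le k}\E_{h_a}(\Gamma^au)$. For $t\le1$, the product rule and \eqref{sob1} give $|\E'|\le C\beta\E$. For $t\ge1$, \eqref{enineq} and \eqref{nl2} give
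\[
|\E'|\le C\beta\,\E^{1/2}\Big(t^{-1}\sum_{|a|\le k}\|\one\G\Gamma^aU\|+t^{-9/8}\E^{1/2}\Big).
\]
In particular $|\E'|\le C\langle t\rangle^{-1}\E$. So we may assume $\E>0$, and the values of $\E$ on $I=J\cap[T,2T]$ are comparable. Thus \eqref{P1} applies to each $\Gamma^au$ with $\mathcal M\le C\inf_I\E^{1/2}$. It yields
\[
\int_I|(\log\E)'|\,dt\le C\beta T^{-\delta}.
\]
Sum over dyadic intervals and use $|\log(\E/\|U\|_k^2)|\le C\beta\langle t\rangle^{-1}$. This proves (i). For (ii), apply the same argument to $\E_h(u^1-u^2)$, with $h$ as in \eqref{hdef} and $F=0$.
\end{proof}

\subsection{Construction of solutions}

As long as $|\nabla u|\le\eps_*$, equation \eqref{cut} is a symmetrizable hyperbolic system for $(\partial_tu,\nabla u)$. We use the classical local theory \cite{Kato,Ma}. Data in $H^k$, $k\ge3$, give a solution in $C_tH^k$ in either time direction, unique among Lipschitz solutions. It continues while its $H^3$ norm stays bounded and $|\nabla u|\le\eps_*$, and the propagation speed is finite.

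Decrease $\eps_1$ so that the exponential in Proposition \ref{ap}(i) is at most $2$ for $k=3$. Let $\mathcal B$ be the open ball of radius $\eps_1/4$ about $0$ in $X^3$.

\begin{prop}\label{ex}
Let $k\ge3$ and $f\in\mathcal B\cap X^k$. On $[0,\infty)$ there is a regular solution with Cauchy data $f$, and there is one with scattering data $f$. Both satisfy $U\in C_tH^k$ and
\begin{equation}\label{tame}
\sup_t\|U\|_3\le2\|f\|_{X^3},\qquad\sup_t\|U\|_k\le C\|f\|_{X^k},
\end{equation}
where $C$ depends on $k$ and a bound for $\|f\|_{X^{k'}}$. The second also satisfies
\begin{equation}\label{limsup}
\limsup_{t\to\infty}\|U(t)\|_k\le\|f\|_{X^k}.
\end{equation}
\end{prop}
\begin{proof}
Take smooth compactly supported data $f^n\in\mathcal B$ with $f^n\to f$ in $X^k$. For the first solution, solve \eqref{eq} with $U^n(0)=f^n$. For the second, take $\tau=n$ and solve \eqref{cut} backwards, with $U^n(t)=\bS(t)f^n$ for $t\ge2n$. In both cases $\|U^n\|_j=\|f^n\|_{X^j}$ at the starting time, for all $j$.

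Proposition \ref{ap}(i) with $k=3$ and a continuity argument show that $u^n$ exists on $[0,\infty)$ and satisfies the first bound of \eqref{tame}, with $f^n$ in place of $f$. The second bound follows by induction on $k$. In the backward problem, Proposition \ref{ap}(i), \eqref{nl2} and \eqref{duh} also give
\[
\|U^n(t)\|_k\le e^{Ct^{-\delta}}\|f^n\|_{X^k},\qquad\|U^n(t)-\bS(t)f^n\|\le Ct^{-\delta}\qquad(t\ge1).
\]

The $U^n$ are uniformly bounded and uniformly Lipschitz. So a subsequence converges locally uniformly to a solution of \eqref{eq} that is bounded in $H^k$. By the local theory it lies in $C_tH^k$. The equation then shows that $\Gamma^aU$ is continuous in time with values in $L^2_{\rm loc}$, for $|a|\le k$. All the bounds pass to the limit for almost every $t$ by weak lower semicontinuity, and hence for every $t$.
\end{proof}

\subsection{Conclusion of the proof}

For $f\in\mathcal B$, let $\Phi(f)$ be the scattering data of the first solution in Proposition \ref{ex}, and let $\Psi(f)$ be the Cauchy data of the second. By local uniqueness and Theorem \ref{T1}, these maps are well defined and independent of $k$, and $\Phi\Psi$ and $\Psi\Phi$ are the identity wherever they are defined. Put $\eps_0=\eps_1/8$ and $\mathcal U=\{f\in\mathcal B:\Phi(f)\in\mathcal V\}$. By \eqref{tame}, $\Psi(\mathcal V)\subset\mathcal B$. By Propositions \ref{sc} and \ref{ex}, $\Phi$ is a bijection of $\mathcal U\cap X^k$ onto $\mathcal V\cap X^k$, with inverse $\Psi$.

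Let $U_0\in\mathcal U\cap X^k$ and $f=\Phi(U_0)$. By uniqueness, the solution with Cauchy data $U_0$ satisfies \eqref{limsup}. So the weak convergence in Proposition \ref{sc} is strong, which proves (ii). Part (iii) follows from Proposition \ref{ap}(ii), by taking one of $t,t'$ equal to zero and letting the other tend to infinity.

It remains to prove continuity, which also shows that $\mathcal U$ is open. We use the argument of Bona and Smith \cite{BS}, in the abstract form of Alazard, Burq, Ifrim, Tataru and Zuily \cite{ABITZ}. Let $\Theta$ be $\Phi$ or $\Psi$. On $\mathcal B$ we have
\begin{equation}\label{two}
\|\Theta(f)-\Theta(f')\|\le C\|f-f'\|,\qquad\|\Theta(f)\|_{X^{k+1}}\le C\|f\|_{X^{k+1}},
\end{equation}
where the second constant depends on a bound for $\|f\|_{X^k}$.

The operators $\nabla$, $\widetilde\Omega$ and $r\partial_r+\frac32$ generate a unitary representation of the similarity group on $X^0$. For a unitary representation with generators $Y_i$, the common domain of all products of $k$ generators is the domain of $\mathcal L^k$, where $\mathcal L=(1-\sum Y_i^2)^{1/2}$ is self-adjoint \cite{Ne,Go}. Hence $X^k$ is the domain of $\mathcal L^k$, with equivalent norms. Let $P_j$ be the spectral projection onto $\mathcal L\le2^j$, and put
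\[
\alpha_j(f)=2^{jk}\|f-P_jf\|+2^{-j}\|P_jf\|_{X^{k+1}},\qquad j\ge0 .
\]
These are seminorms, and the spectral theorem gives $\sum_j\alpha_j(f)^2\lesssim\|f\|_{X^k}^2$.

Let $\mathcal K\subset\mathcal B\cap X^k$ be compact in $X^k$. Then $\sum_{j\ge n}\alpha_j^2\to0$ uniformly on $\mathcal K$, and $P_j\mathcal K\subset\mathcal B$ for large $j$. For $f\in\mathcal K$ and such $j$, put $y_j=\Theta(P_{j+1}f)-\Theta(P_jf)$. By \eqref{two},
\[
2^{jk}\|y_j\|+2^{-j}\|y_j\|_{X^{k+1}}\lesssim\alpha_j+\alpha_{j+1}.
\]
Hence $\|(P_i-P_{i-1})y_j\|_{X^k}\lesssim2^{-|i-j|}(\alpha_j+\alpha_{j+1})$. Summing over $j\ge n$ with Young's inequality gives
\[
\|\Theta(f)-\Theta(P_nf)\|_{X^k}^2\lesssim\sum_{j\ge n}\alpha_j(f)^2 .
\]
Each map $\Theta\circ P_n$ is continuous from $\mathcal K$ to $X^k$, by \eqref{two} and interpolation. So $\Theta$ is continuous on every compact set, and therefore continuous. This proves (i).\qed

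\section{Proof of Theorem \ref{T3}: large scattering data}\label{s6}

Uniqueness in (i) is Theorem \ref{T1}. For existence, let $f$ be smooth and compactly supported, and let $u$ solve \eqref{cut} backwards with $U(t)=\bS(t)f$ for $t\ge2\tau$. We show that $u$ exists on $[t_0,\infty)$ and satisfies
\begin{equation}\label{goal}
|\nabla u|\le\eps_*/2,\qquad\|U\|_3\le C,\qquad\|U(t)-\bS(t)f\|\le Ct^{-\delta}.
\end{equation}
Here $t_0$ and all constants depend only on $W$ and a bound for $\|f\|_{X^{k_1}}$. The limiting argument of Proposition \ref{ex} then proves (i).

\subsection{An approximate solution}

Suppose that $|\nabla u'|,|\nabla u''|\le\eps_*$ and that $\db{\Gamma^bU'},\db{\Gamma^bU''}\lesssim1$ for $|b|\le n+1$. Then, for $|a|\le n$,
\begin{equation}\label{diff}
\begin{aligned}
t\|\F_a(u')-\F_a(u'')\|&\lesssim\|U'-U''\|_{n+1},\\
\|\F_a(u')-\F_a(u'')\|_\N&\lesssim\sum_{|d|\le n}[\Gamma^d(U'-U'')].
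\end{aligned}
\end{equation}
Indeed, in each term we put the difference in $L^2$ and the other factors in $L^\infty$, using \eqref{d2}. This proves the first bound, and the second for terms with at least three factors. For the quadratic terms we use \eqref{n2}.

Put $u^{-1}=0$. For $j\ge0$ define $u^j$ by
\[
Lu^j=\chi\nabla\cdot N(\nabla u^{j-1}),\qquad U^j(t)=\bS(t)f\quad\text{for }t\ge2\tau .
\]
Let $V^j=U^j-U^{j-1}$ and $V^{-1}=0$. We claim that, for $t$ large depending on $j$,
\begin{equation}\label{pic}
\|V^j\|_n\lesssim t^{-j\delta/2},\qquad\sum_{|b|\le n}\db{\Gamma^bU^j}\lesssim1,\qquad n=k_1-3(j+1)\ge0 .
\end{equation}
This is clear for $j=0$. Assume it up to $j$. By \eqref{d2}, $|\nabla u^j|\le\eps_*/4$ for large $t$, so $u^{j+1}$ is defined. For $n'\le n-1$, \eqref{duh} and both parts of \eqref{diff} give
\[
\|V^{j+1}(t)\|_{n'}\lesssim t^{-\delta}\sup_{s\ge t}\sum_{|d|\le n'}[\Gamma^dV^j(s)]
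\lesssim t^{-\delta}\sup_{s\ge t}\big(\|V^j\|_{n'+1}+\|V^{j-1}\|_{n'+1}\big).
\]
The right side is $O(t^{-(j+1)\delta/2})$. Also $t\|\F_a(u^j)\|\lesssim1$ for $|a|\le n-1$. For $|b|\le n-2$ we have $t^2\|\nabla\F_b(u^j)\|_{L^2(r\le\vartheta t)}\lesssim1$, by \eqref{d1} for one differentiated factor and \eqref{d2} for the others. These bounds prove \eqref{pic} for $j+1$.

Fix an integer $j_0\ge10/\delta$, and put $k_1=3j_0+7$ and $u^*=u^{j_0}$. Then \eqref{pic} holds for $u^*$ with $n=4$, and $\|U^*-\bS(t)f\|\lesssim t^{-\delta}$. By \eqref{diff},
\begin{equation}\label{err}
\|L\Gamma^au^*-\F_a(u^*)\|\lesssim t^{-1}\|V^{j_0}\|_4\lesssim t^{-6},\qquad|a|\le3 .
\end{equation}

\subsection{The remainder}

Let $w=u-u^*$, which vanishes for $t\ge2\tau$. Suppose that $\|V\|_3\le t^{-2}$ on $[t_*,\infty)$ for some $t_*\ge t_0$. If $t_0$ is large, then \eqref{goal} holds on this interval. By \eqref{pic}, Sobolev's inequality and Lemma \ref{adm}, $\chi N'(\nabla u)$ is $C$-admissible there. Define $h_a$ as in Lemma \ref{nl} with $k=3$, and put $y=\|V\|_3+t^{-4}$. By \eqref{comm} and \eqref{err}, for $|a|\le3$,
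\[
L\Gamma^aw=\nabla\cdot(h_a\nabla\Gamma^aw)+R_a+R_a',\qquad\|R_a'\|\lesssim t^{-2}y .
\]
Here $R_a$ is a sum of bounded multiples of $\nabla\cdot B(\nabla\Gamma^dw,\nabla\Gamma^bu^*)$, with $|d|\le2$ and $|b|\le3$. The term $R_a'$ contains the error \eqref{err}, and the products that have, besides one factor from $w$, either a second factor from $w$ or two factors from $u^*$. These products are bounded by the product rule and \eqref{d2}. It follows that $[\Gamma^dV]\lesssim y$ for $|d|\le2$. So $\|R_a\|_\N\lesssim y$ by \eqref{n2}.

Say that $a$ is of the first kind if $|a|\le2$ or if $\Gamma^a$ contains a translation, and of the second kind otherwise. Let $\E^{(1)}$ and $\E^{(2)}$ be the sums of $\E_{h_a}(\Gamma^aw)$ over the two kinds. For $a$ of the first kind, $\Gamma^aV$ is a combination of $\Gamma^dV$ and $\nabla\Gamma^dV$ with $|d|\le2$. So \eqref{d1} gives $\|\one\G\Gamma^aV\|\lesssim t^{-1/16}y$, and \eqref{enineq} gives
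\[
|(\E^{(1)})'|\lesssim t^{-17/16}y^2 .
\]
Next, $R_a$ contains only derivatives of $V$ of the first kind, so $t\|R_a\|\lesssim(\E^{(1)})^{1/2}$. Let $T\ge t_*$ and $t\in I=[T,2T]$. Applying \eqref{P2} on $[t,2T]$, we get
\[
\E^{(2)}(t)\le2\E^{(2)}(2T)+C\sup_I\big(\E^{(1)}\E^{(2)}\big)^{1/2}+CT^{-\delta}\sup_Iy^2 .
\]
Put $\E=\E^{(1)}+\kappa^2\E^{(2)}$ with $0<\kappa<1$. Then
\[
\sup_I\E\le2\E(2T)+C\big(\kappa+\kappa^{-2}T^{-\delta}\big)\sup_I\E+CT^{-8}.
\]
Choose $\kappa$ small and then $t_0$ large. We obtain $\E(T)\le3\E(2T)+CT^{-8}$. Since $\E$ vanishes for large times,
\[
\E(T)\le C\sum_{n\ge0}3^n(2^nT)^{-8}\lesssim T^{-8}.
\]
So $\|V\|_3\le Ct^{-4}\le\frac12t^{-2}$ if $t_0$ is large. By continuity, $u$ extends to $[t_0,\infty)$ and satisfies \eqref{goal}. This proves (i).

\subsection{Necessity of the null condition}\label{s63}

We test against a free wave, following an idea of Glassey \cite{Gl}. Let $\bar u$ be the free wave with data $f$. Every finite energy solution $\phi$ of the wave equation with speed $c$ has a radiation field $P\in L^2(\R\times\mathbb S^2)$, for which $\partial\phi-(-c,\omega)r^{-1}P(r-ct,\omega)\to0$ in $L^2$; see \cite[Theorem 2.1]{Ka}. Apply this to the curl free and divergence free parts of $\bar u$. The gradient of the former is symmetric, so its radiation field is parallel to $\omega$. Hence
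\begin{equation}\label{rad}
\nabla u=r^{-1}P(r-c_1t,\omega)\,\omega\otimes\omega+r^{-1}\widetilde P(r-c_2t,\omega)+o_{L^2}(1),
\end{equation}
with a scalar $P$ and a matrix $\widetilde P$ in $L^2(\R\times\mathbb S^2)$. By conservation of energy for the curl free part of $\bar u$, it suffices to show $P=0$.

Approximating $P,\widetilde P$ by bounded compactly supported functions, we can write $\nabla u=G^1+G^2$ with $\|G^1\|_{L^\infty}\to0$ and $\limsup\|G^2\|$ as small as we wish. Since
\[
\int|\nabla u|^3dx\le\|G^1\|_{L^\infty}\|\nabla u\|^2+\eps_*\|G^2\|\|\nabla u\|,
\]
we have $\|\nabla u\|_{L^3}\to0$.

For $\beta\in C_c^\infty(\R)$ let $w=\nabla(\beta(r-c_1t)/r)$. For large $t$ it solves $Lw=0$, and
\[
\nabla\partial_tw=-t^{-1}\beta'''(r-c_1t)\,\omega\otimes\omega+O(t^{-2}).
\]
The equation gives $\frac d{dt}\langle U,V\rangle=-\langle N(\nabla u),\nabla\partial_tw\rangle$. We have $N(G)=l_3'(G)+O(|G|^3)$ and $l_3'(\omega\otimes\omega)\cdot(\omega\otimes\omega)=3d_1$. The term with $\widetilde P$ in \eqref{rad} tends to zero in $L^2$ on the support of $w(t)$. Therefore
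\[
t\frac d{dt}\langle U,V\rangle\longrightarrow3d_1\int_\R\int_{\mathbb S^2}P(\sigma,\omega)^2\beta'''(\sigma)\,d\omega\,d\sigma .
\]
Since $\langle U,V\rangle$ is bounded, this limit is zero. As $d_1\ne0$ and $\beta$ is arbitrary, the integrable function $\int_{\mathbb S^2}P^2d\omega$ is a polynomial in $\sigma$. Hence it vanishes, and (ii) is proved.\qed

\end{document}
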